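\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rk}[equation]{Remark}

\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\spt}{\mathrm{Spt}}
\newcommand{\Map}{\mathrm{Map}_c}
\newcommand{\we}{\overset{\simeq}{\longrightarrow}}
\newcommand{\ew}{\overset{\simeq}{\longleftarrow}}

\begin{document}

\title[Iterated homotopy fixed points by dimension shifting]
{Iterated homotopy fixed points for delta-discrete $G$-spectra by dimension shifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H \vartriangleleft K$ be closed subgroups of a profinite group $G$. Davis proved that, when $G$ has finite virtual cohomological dimension, $(X^{hH})^{h_\delta K/H} \simeq X^{hK}$ for every discrete $G$-spectrum $X$ and $(Y^{h_\delta H})^{h_\delta K/H} \simeq Y^{h_\delta K}$ for every delta-discrete $G$-spectrum $Y$. He also proved the second equivalence for arbitrary $G$ when $Y = X_\delta$. We give a short proof of all three statements, including the descent theorem on which the first two depend. The new step is an induction on cohomological dimension, in which $X$ is traded for the homotopy fiber of $X \to \Map(G,X)$. It replaces the colimits of spectral sequences and the Postnikov towers of earlier proofs.
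\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a profinite group. We write $\spt$ for the category of Bousfield-Friedlander spectra, with its stable model structure, and $\spt_G$ for the category of discrete $G$-spectra, that is, $G$-spectra in which every simplex has an open stabilizer. The latter is a simplicial model category whose weak equivalences and cofibrations are detected in $\spt$ (see \cite[Section 3]{cts} and \cite[Theorem 2.2.1]{joint}). Homotopy fixed points are given by $X^{hG} = (X_{fG})^G$, where $X \to X_{fG}$ is a functorial trivial cofibration to a fibrant object of $\spt_G$. We call $X \in \spt_G$ \emph{$\spt$-fibrant} if its underlying spectrum is fibrant.

Let $H \vartriangleleft K$ be closed subgroups of $G$. One would like to compute $X^{hK}$ in two stages, first for $H$ and then for $K/H$. An example of Wieland \cite[Appendix A]{iterated} shows that $X^{hH}$ can fail to be a discrete $K/H$-spectrum, so the second stage needs a wider setting. Davis supplied one in \cite{delta}.

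\begin{Def}[\cite{delta}]
A \emph{delta-discrete $G$-spectrum} is a homotopy limit $Y = \holim_\Delta X^\bullet$, formed in $\spt$, of a cosimplicial object $X^\bullet$ of $\spt_G$ whose terms are $\spt$-fibrant. The diagram $X^\bullet$ is part of the data. For a closed subgroup $L$ of $G$, set
\[Y^{h_\delta L} = \holim_{[n] \in \Delta}\, (X^n)^{hL}.\]
\end{Def}

To state Davis's theorem, we recall his models for the first stage. If $Z$ is a spectrum or an abelian group, let $\Gamma Z = \Map(G,Z)$ consist of the locally constant functions on $G$ (taken simplex by simplex for a spectrum), with the action $(gf)(g') = f(g'g)$. The functor $\Gamma$ is right adjoint to the functor that forgets a discrete $G$-action. The unit is
\[i \colon X \to \Gamma X, \qquad i(x)(g) = gx,\]
and the associated triple gives a coaugmented cosimplicial object $X \to \Gamma^{\bullet+1}X$. For $X \in \spt_G$, put
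\[\widehat{X} = \colim_{N \vartriangleleft_o G}\, (X^N)_f, \qquad
X_\delta = \holim_\Delta \Gamma^{\bullet+1}\widehat{X},\]
where $N$ runs over the open normal subgroups and $(-)_f$ is functorial fibrant replacement in $\spt$. Finally, for a cosimplicial object $X^\bullet$ of $\spt_G$ and a closed subgroup $L$, put
\[D_L(X^\bullet) = \holim_{[n] \in \Delta}\, \bigl(\Gamma^{n+1}\widehat{X^n}\bigr)^L.\]
When $X^\bullet$ is constant at $X$, we write $D_L(X)$. Thus $D_{\{e\}}(X) = X_\delta$.

A profinite group has \emph{finite vcd} if it has an open subgroup $V$ for which there is an integer $d$ with $H^s_c(V;M) = 0$ for all $s > d$ and all discrete $V$-modules $M$.

\begin{Thm}[Davis]\label{main}
Let $H \vartriangleleft K$ be closed subgroups of a profinite group $G$, let $X \in \spt_G$, and let $Y = \holim_\Delta X^\bullet$ be a delta-discrete $G$-spectrum. Then $D_H(X)$ and $D_H(X^\bullet)$ are delta-discrete $K/H$-spectra, and there are natural equivalences as follows.
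\begin{itemize}
\item[(a)] If $K$ has finite vcd (as it does whenever $G$ does), then
\[X^{hH} \simeq D_H(X) \quad \text{and} \quad D_H(X)^{h_\delta K/H} \simeq X^{hK}.\]
\item[(b)] Under the same hypothesis,
\[Y^{h_\delta H} \simeq D_H(X^\bullet) \quad \text{and} \quad D_H(X^\bullet)^{h_\delta K/H} \simeq Y^{h_\delta K}.\]
\item[(c)] With no hypothesis on the groups, the natural $G$-map $X \to X_\delta$ is a weak equivalence,
\[(X_\delta)^{h_\delta H} \simeq D_H(X), \quad \text{and} \quad D_H(X)^{h_\delta K/H} \simeq (X_\delta)^{h_\delta K}.\]
\end{itemize}
\end{Thm}

In each part, the left-hand displayed equivalence is the identification used in \cite{delta} to give the first stage a delta-discrete $K/H$-structure. With these identifications, the right-hand equivalences read
\begin{gather*}
(X^{hH})^{h_\delta K/H} \simeq X^{hK}, \qquad
(Y^{h_\delta H})^{h_\delta K/H} \simeq Y^{h_\delta K}, \\
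\bigl((X_\delta)^{h_\delta H}\bigr)^{h_\delta K/H} \simeq (X_\delta)^{h_\delta K},
\end{gather*}
which are Theorems 2.9, 5.4, and 6.3 of \cite{delta}.

The substance of Theorem \ref{main} is the \emph{descent theorem}: $X^{hL} \simeq D_L(X)$ when $L$ has finite vcd. Part (a) contains this statement, and the rest follows formally. To prove descent, one must show that the map
\begin{equation}\label{stalk}
X \longrightarrow \colim_{U \vartriangleleft_o L} D_U(X)
\end{equation}
is a weak equivalence, and the obstacle is that a filtered colimit need not commute with $\holim_\Delta$.

In \cite{delta}, descent is imported from \cite[Theorems 4.2 and 5.2]{fibrantmodel}. The proof there belongs to a line of work by Thomason \cite{thomason}, Jardine \cite{jardine}, and Mitchell \cite{mitchell}. It forms a conditionally convergent spectral sequence for each $U$, takes the colimit of these spectral sequences, and appeals to \cite[Proposition 3.3]{mitchell} to show that the colimit has the expected abutment. The same method is used for sheaves of spectra in \cite[Section 5.4]{godement}. A second method is to prove that Postnikov towers of sheaves converge, as Clausen and Mathew do in \cite[Proposition 2.10]{cm}, and so reduce to truncated objects.

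We need neither method. If the groups $\pi_t X$ have no higher $U$-cohomology for small $U$, then $\pi_t D_U(X) = (\pi_t X)^U$, and (\ref{stalk}) is a weak equivalence because $\pi_t X$ is discrete. In general, we use the homotopy fiber sequence
\[F \longrightarrow X \overset{i}{\longrightarrow} \Gamma X.\]
The spectrum $\Gamma X$ falls under the case just treated, and the cohomology of $\pi_* F$ vanishes one degree earlier than that of $\pi_* X$. Induction and the five lemma finish the proof. The only spectral sequence input is the case of a single nonzero line, which \cite{delta} already uses to show that $X \simeq X_\delta$. That equivalence now becomes the case $L = \{e\}$ of descent.

The definitions above, the fibrant model of Section \ref{shift}, and the formal arguments in Sections \ref{prelim} and \ref{iterate} are due to Davis \cite{cts, fibrantmodel, delta}. We prove what we need of them, and quote from those papers only the existence of the simplicial model structure on $\spt_G$. Our contribution is the inductive proof of Theorem \ref{descent}. Dimension shifting itself is classical in group cohomology, the map $F \to X$ is the first step of an Adams resolution, and an algebraic relative of the argument is the use of acyclic objects to derive a functor of finite cohomological dimension on unbounded complexes \cite[Chapter I, Section 5]{hartshorne}.

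\section{Coinduced spectra and homotopy limits}\label{prelim}

We use the following standard facts. Homotopy limits are given by the Bousfield-Kan formula, so they commute with fixed points.

\begin{itemize}
\item[(S1)] Homotopy groups of spectra commute with finite products and filtered colimits. Both operations preserve fibrant spectra, which are the $\Omega$-spectra of Kan complexes \cite{bf}.

\item[(S2)] In a simplicial model category, the homotopy limit of a diagram of fibrant objects is fibrant, and an objectwise weak equivalence of such diagrams induces a weak equivalence of homotopy limits \cite[Theorems 18.5.2 and 18.5.3]{hirschhorn}.

\item[(S3)] If $B^{\bullet,\bullet}$ is a bicosimplicial diagram of fibrant spectra, then restriction to the diagonal is a weak equivalence $\holim_n \holim_m B^{m,n} \to \holim_n B^{n,n}$ \cite[Lemma 5.33]{thomason}.

\item[(S4)] Let $B^\bullet$ be a cosimplicial diagram of fibrant spectra whose cohomotopy groups $\pi^s\pi_t B^\bullet$ vanish for all $s > 0$ and all $t$. Then the projection $p \colon \holim_\Delta B^\bullet \to B^0$ maps $\pi_t \holim_\Delta B^\bullet$ isomorphically onto the subgroup $\pi^0\pi_t B^\bullet$ of $\pi_t B^0$. This is the one-line case of the Bousfield-Kan spectral sequence (\cite[Chapters IX--XI]{bk}, \cite[Section 5]{thomason}).

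\item[(S5)] If $L$ is closed in $G$, then $G \to G/L$ has a continuous section. For an abelian group $A$, we have $H^s_c(L;\Map(L,A)) = 0$ for $s > 0$. If $H^s_c(V;-)$ vanishes on discrete modules for $s > d$, then by Shapiro's lemma the same holds for each closed subgroup of $V$. See \cite[I.1.2 and I.2.5]{serre}.
\end{itemize}

By (S5), finite vcd passes to closed subgroups. By (S1), for $X \in \spt_G$, the groups $\pi_t X = \colim_N \pi_t(X^N)$ are discrete $G$-modules, the discrete $G$-spectrum $\widehat{X}$ is $\spt$-fibrant, and $X \to \widehat{X}$ is a weak equivalence.

For any profinite group $L$, the functors $(-)^L \colon \spt_L \to \spt$ and $\Map(L,-) \colon \spt \to \spt_L$ are right Quillen, since their left adjoints do not change underlying spectra. Hence $(-)^{hL}$ preserves weak equivalences and takes fibrant values, and
\begin{equation}\label{fibrantfixed}
W^L \we W^{hL} \quad \text{is a weak equivalence of fibrant spectra}
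\end{equation}
whenever $W$ is fibrant in $\spt_L$.

\begin{Lem}\label{coinduced}
Let $Z$ be a fibrant spectrum and let $H \vartriangleleft K$ be closed subgroups of $G$. Then $(\Gamma Z)^H$ is fibrant in both $\spt$ and $\spt_{K/H}$, and $\pi_t((\Gamma Z)^H) = (\Gamma \pi_t Z)^H$.
\end{Lem}

\begin{proof}
For a profinite set $S$, the spectrum $\Map(S,Z)$ is a filtered colimit of finite powers of $Z$. By (S1), it is fibrant and has homotopy groups $\Map(S,\pi_t Z)$. Apply this to $(\Gamma Z)^H = \Map(G/H,Z)$ to get the first and last claims.

A continuous section $\sigma$ of $G \to G/K$ gives a homeomorphism of right $K$-spaces $G/K \times K \to G$, $(s,k) \mapsto \sigma(s)k$. Therefore
\begin{equation}\label{section}
\Gamma Z \cong \Map\bigl(K, \Map(G/K,Z)\bigr)
\end{equation}
$K$-equivariantly. So $(\Gamma Z)^H \cong \Map(K/H,\Map(G/K,Z))$ is the value of a right Quillen functor on a fibrant spectrum, and is fibrant in $\spt_{K/H}$.
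\end{proof}

If $X \in \spt_G$ is $\spt$-fibrant, then, by induction on $n$, Lemma \ref{coinduced} applies to every $\Gamma^{n+1}X = \Gamma(\Gamma^n X)$.

\begin{Lem}\label{cohomology}
Let $U$ be a closed subgroup of $G$. Then $H^s_c(U;\Gamma A) = 0$ for $s > 0$ and every abelian group $A$. If $X \in \spt_G$ is $\spt$-fibrant, then
\[\pi^s\pi_t\bigl((\Gamma^{\bullet+1}X)^U\bigr) \cong H^s_c(U;\pi_t X),\]
and for $s = 0$, the left side is the subgroup $i((\pi_t X)^U)$ of $\Gamma\pi_t X$.
\end{Lem}

\begin{proof}
The first claim follows from (S5) and (\ref{section}), with $A$ and $U$ in place of $Z$ and $K$. For $M = \pi_t X$, the complex $0 \to M \to \Gamma M \to \Gamma^2 M \to \cdots$ is exact, since evaluation of the outermost function at $e \in G$ is a contracting homotopy. It is therefore a resolution of $M$ by $U$-acyclic discrete modules, and $(\Gamma^{\bullet+1}M)^U$ computes $H^*_c(U;M)$. By Lemma \ref{coinduced}, $(\Gamma^{\bullet+1}M)^U = \pi_t((\Gamma^{\bullet+1}X)^U)$.
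\end{proof}

\section{Descent by dimension shifting}\label{shift}

Fix a closed subgroup $L$ of $G$. For an $\spt$-fibrant $X \in \spt_G$, let
\[RX = \colim_{U \vartriangleleft_o L}\, \holim_\Delta\, (\Gamma^{\bullet+1}X)^U.\]
This is the largest discrete $L$-subspectrum of $\holim_\Delta \Gamma^{\bullet+1}X$. In particular,
\[(RX)^L = \holim_\Delta\, (\Gamma^{\bullet+1}X)^L,\]
and the map $X \to \holim_\Delta \Gamma^{\bullet+1}X$ given by the coaugmentation factors through a natural $L$-map
\[\eta_X \colon X \to RX.\]

\begin{Lem}\label{Rfibrant}
The object $RX$ is fibrant in both $\spt$ and $\spt_L$.
\end{Lem}

\begin{proof}
Fibrancy in $\spt$ follows from Lemma \ref{coinduced}, (S2), and (S1). Passage to the largest discrete subspectrum is right adjoint to the inclusion of $\spt_L$ into all $L$-spectra, and this inclusion preserves tensors with simplicial sets. Hence $RX$ is the homotopy limit of $\Gamma^{\bullet+1}X$ formed in $\spt_L$. Each $\Gamma^{n+1}X$ is fibrant in $\spt_L$ by Lemma \ref{coinduced} for the pair $\{e\} \vartriangleleft L$, so (S2) applies.
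\end{proof}

\begin{Thm}\label{descent}
Let $X \in \spt_G$ be $\spt$-fibrant, let $V$ be an open subgroup of $L$, and let $d \geq 0$. Suppose that
\[H^s_c(U;\pi_t X) = 0 \quad \text{for all } s > d, \text{ all } t, \text{ and all open } U \leq V.\]
Then $\eta_X \colon X \to RX$ is a weak equivalence.
\end{Thm}

\begin{proof}
We keep $V$ fixed and induct on $d$.

Let $d = 0$. For open $U \leq V$, Lemma \ref{cohomology} and (S4) show that the projection $p$ maps $\pi_t \holim_\Delta (\Gamma^{\bullet+1}X)^U$ isomorphically onto $i((\pi_t X)^U) \subset \Gamma\pi_t X$. Take the colimit over the $U \vartriangleleft_o L$ contained in $V$, which are cofinal. Since $\pi_t X$ is discrete, we find that $p \colon RX \to \Gamma X$ maps $\pi_t RX$ isomorphically onto $i(\pi_t X)$. But $p\,\eta_X = i$, and $i$ also maps $\pi_t X$ isomorphically onto $i(\pi_t X)$. So $\pi_t\eta_X$ is an isomorphism.

Now let $d > 0$, and let $F = X \times_{\Gamma X} P\Gamma X$ be the homotopy fiber of $i$, where $P$ denotes levelwise based paths. It is an $\spt$-fibrant discrete $G$-spectrum. Since $i$ is injective on homotopy groups, there are short exact sequences of discrete $G$-modules
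\[0 \longrightarrow \pi_{t+1}X \longrightarrow \Gamma\pi_{t+1}X \longrightarrow \pi_t F \longrightarrow 0.\]
The middle term is $U$-acyclic by Lemma \ref{cohomology}, so
\[H^s_c(U;\pi_t F) \cong H^{s+1}_c(U;\pi_{t+1}X) \quad \text{for } s \geq 1.\]
Thus $F$ satisfies the hypothesis with $d-1$ in place of $d$, while $\Gamma X$ satisfies it with $0$ in place of $d$. By induction, $\eta_F$ and $\eta_{\Gamma X}$ are weak equivalences.

The functor $R$ is built from $\Gamma$, fixed points, $\holim_\Delta$, and a filtered colimit. Each of these commutes with finite limits and with $P$, so $RF$ is the homotopy fiber of $Ri$. Hence
\[\xymatrix{
F \ar[r] \ar[d]_{\eta_F}^{\simeq} & X \ar[r]^-{i} \ar[d]_{\eta_X} & \Gamma X \ar[d]_{\eta_{\Gamma X}}^{\simeq} \\
RF \ar[r] & RX \ar[r]^-{Ri} & R\Gamma X}\]
is a map of homotopy fiber sequences of fibrant spectra. By the five lemma, $\eta_X$ is a weak equivalence.
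\end{proof}

\begin{Cor}\label{model}
If $L$ has finite vcd, then for every $X \in \spt_G$, the map $X \to \widehat{X} \to R\widehat{X}$ is a weak equivalence, and there are natural weak equivalences of fibrant spectra
\[D_L(X) = (R\widehat{X})^L \we (R\widehat{X})^{hL} \ew X^{hL}.\]
\end{Cor}

\begin{proof}
By (S5), Theorem \ref{descent} applies to $\widehat{X}$. This gives the first claim, and hence the right-hand weak equivalence. The left-hand one comes from Lemma \ref{Rfibrant} and (\ref{fibrantfixed}).
\end{proof}

\section{Iterated homotopy fixed points}\label{iterate}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X^\bullet$ be any cosimplicial object of $\spt_G$, and put $B^n = \Gamma^{n+1}\widehat{X^n}$. By Lemma \ref{coinduced}, each $(B^n)^H$ is fibrant in $\spt$, so $D_H(X^\bullet)$ is a delta-discrete $K/H$-spectrum. Each $(B^n)^H$ is also fibrant in $\spt_{K/H}$, so by (\ref{fibrantfixed}),
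\[(B^n)^K = \bigl((B^n)^H\bigr)^{K/H} \longrightarrow \bigl((B^n)^H\bigr)^{hK/H}\]
is a weak equivalence of fibrant spectra. By (S2), we obtain a weak equivalence
\begin{equation}\label{formal}
D_K(X^\bullet) \we D_H(X^\bullet)^{h_\delta K/H},
\end{equation}
valid for every pair $H \vartriangleleft K$ of closed subgroups. In each part of the theorem, it remains only to identify $D_L$ for $L = H$ and $L = K$. Note that in (a) and (b), both of these groups have finite vcd.

(a) Corollary \ref{model} gives $D_L(X) \simeq X^{hL}$.

(b) Apply (S3) to the diagram $(\Gamma^{m+1}\widehat{X^n})^L$, and then apply (S2) to the natural zigzag of Corollary \ref{model}. This gives
\[D_L(X^\bullet) \ew \holim_{[n] \in \Delta} D_L(X^n) \simeq \holim_{[n] \in \Delta}\, (X^n)^{hL} = Y^{h_\delta L}.\]

(c) Since $D_{\{e\}}(X) = X_\delta$, the equivalence (\ref{formal}) for the pair $\{e\} \vartriangleleft L$ gives $D_L(X) \simeq (X_\delta)^{h_\delta L}$. Finally, for the trivial subgroup we have $R\widehat{X} = X_\delta$, so $X \to X_\delta$ is a weak equivalence by Corollary \ref{model}.
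\end{proof}

\begin{Rk}
In \cite{delta}, parts (a) and (b) are expressed by single maps, after identifying $X^{hK}$ with $D_K(X)$. Those maps are (\ref{formal}) and the composite
\[\holim_{[n] \in \Delta} D_K(X^n) \we D_K(X^\bullet) \we D_H(X^\bullet)^{h_\delta K/H}.\]
One can also start from $X^{hK} = (X_{fK})^K$ itself. With $L = K$, the weak equivalence $X \to R\widehat{X}$ extends over the trivial cofibration $X \to X_{fK}$, by Lemma \ref{Rfibrant}. Taking $K$-fixed points of the extension and composing with (\ref{formal}) gives a weak equivalence $X^{hK} \to D_H(X)^{h_\delta K/H}$.
\end{Rk}

\begin{thebibliography}{99}

\bibitem{joint}
M.~Behrens and D.~G. Davis.
\newblock The homotopy fixed point spectra of profinite Galois extensions.
\newblock {\em Trans. Amer. Math. Soc.}, 362(9):4983--5042, 2010.

\bibitem{bf}
A.~K. Bousfield and E.~M. Friedlander.
\newblock Homotopy theory of $\Gamma$-spaces, spectra, and bisimplicial sets.
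\newblock In {\em Geometric applications of homotopy theory II}, Lecture Notes in Math. 658, pages 80--130. Springer, 1978.

\bibitem{bk}
A.~K. Bousfield and D.~M. Kan.
\newblock {\em Homotopy limits, completions and localizations}.
\newblock Lecture Notes in Math. 304. Springer, 1972.

\bibitem{cm}
D.~Clausen and A.~Mathew.
\newblock Hyperdescent and \'etale $K$-theory.
\newblock {\em Invent. Math.}, 225:981--1076, 2021.

\bibitem{cts}
D.~G. Davis.
\newblock Homotopy fixed points for $L_{K(n)}(E_n \wedge X)$ using the continuous action.
\newblock {\em J. Pure Appl. Algebra}, 206(3):322--354, 2006.

\bibitem{fibrantmodel}
D.~G. Davis.
\newblock Explicit fibrant replacement for discrete $G$-spectra.
\newblock {\em Homology Homotopy Appl.}, 10(3):137--150, 2008.

\bibitem{iterated}
D.~G. Davis.
\newblock Iterated homotopy fixed points for the Lubin-Tate spectrum, with an appendix by D.~G. Davis and B.~Wieland.
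\newblock {\em Topology Appl.}, 156(17):2881--2898, 2009.

\bibitem{delta}
D.~G. Davis.
\newblock Delta-discrete $G$-spectra and iterated homotopy fixed points.
\newblock {\em Algebr. Geom. Topol.}, 11(5):2775--2814, 2011.
\newblock Theorem numbers refer to the June 2010 preprint, arXiv:1006.2762.

\bibitem{hartshorne}
R.~Hartshorne.
\newblock {\em Residues and duality}.
\newblock Lecture Notes in Math. 20. Springer, 1966.

\bibitem{hirschhorn}
P.~S. Hirschhorn.
\newblock {\em Model categories and their localizations}.
\newblock Math. Surveys Monogr. 99. Amer. Math. Soc., 2003.

\bibitem{jardine}
J.~F. Jardine.
\newblock Simplicial presheaves.
\newblock {\em J. Pure Appl. Algebra}, 47(1):35--87, 1987.

\bibitem{mitchell}
S.~A. Mitchell.
\newblock Hypercohomology spectra and Thomason's descent theorem.
\newblock In {\em Algebraic $K$-theory (Toronto, ON, 1996)}, pages 221--277. Amer. Math. Soc., 1997.

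\bibitem{godement}
B.~Rodr\'iguez Gonz\'alez and A.~Roig.
\newblock Godement resolutions and sheaf homotopy theory.
\newblock arXiv:1302.2442.

\bibitem{serre}
J.-P. Serre.
\newblock {\em Galois cohomology}.
\newblock Springer, 1997.

\bibitem{thomason}
R.~W. Thomason.
\newblock Algebraic $K$-theory and \'etale cohomology.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 18(3):437--552, 1985.

\end{thebibliography}

\end{document}
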